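\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\CA}{{\cal A}}
\newcommand{\tr}{\mathop{\rm tr}}

\title{A martingale proof of the concentration of eigenvalues of random
symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page, self-contained proof of the theorem of Krivelevich and Vu
that the extreme eigenvalues of a symmetric matrix with independent bounded
entries have Gaussian tails, uniformly in the order of the matrix. Talagrand's
inequality is not used. Both tails follow from a martingale computation and
the identity $(1+w)(1-w+w^2)=1+w^3$.
\end{abstract}

\section{Introduction}

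This note concerns the fluctuations of the extreme eigenvalues of a random
symmetric matrix. We aim to bound them by the most elementary means possible.
A natural starting point is the following consequence of Azuma's martingale
argument \cite{Az,McD}.

\vskip 3mm

\noindent{\bf Bounded difference inequality.}
{\em Let $f$ be a function of independent random variables $x_1,\dots,x_m$,
and suppose that altering $x_k$ alone changes $f$ by at most $c_k$. Then for
$t>0$,
$$
\Pr[\,|f-Ef|\ge t\,]\le 2e^{-2t^2/(c_1^2+\dots+c_m^2)}\ .
$$}

For the largest eigenvalue of an $n$ by $n$ matrix this says very little.
Each entry can have an effect of order one, so only deviations of order $n$
are controlled. Bounds free of $n$ have therefore been obtained from
Talagrand's inequality \cite{Tal} and its relatives (see Section 2).

Write $\delta_1(A)\ge\dots\ge\delta_n(A)$ for the eigenvalues of a real
symmetric matrix $A$. Following Krivelevich and Vu \cite{KV}, put
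$\lambda_1=\max(|\delta_1|,|\delta_n|)$ and
$\lambda_2=\max(|\delta_2|,|\delta_n|)$.

Our purpose is to show that one change to Azuma's argument makes it strong
enough. The largest eigenvalue is a maximum of linear forms in the entries.
Whenever an entry is exposed, we charge every form a penalty proportional to
the square of its own coefficient at that entry. No form pays more than a
constant in total, and the exponential of the expected penalized maximum
becomes a supermartingale. The lower tail comes from the same computation run
backwards.

The model is that of \cite{KV}. The entries $a_{ij}$, $1\le i\le j\le n$, are
independent and take values in $[-1,1]$, and $a_{ji}=a_{ij}$. Their
distributions are otherwise arbitrary.

\begin{theorem}\label{th1}
For every $n$ and every $t>0$,
$$
\Pr[\,|\lambda_1(A)-E\lambda_1(A)|\ge t\,]\le 2e^{-t^2/32}\ .
$$
This bound is also valid for $\delta_1(A)$ and for $\delta_n(A)$.
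\end{theorem}

For $t>7$ the right-hand side is less than $e^{-t^2/64}$. Thus we obtain the
main theorem of \cite{KV}, Theorem 1 there, with $c=1/64$ and $K=7$.

The second eigenvalue takes only a few more lines.

\begin{theorem}\label{th2}
For every $n\ge2$ and every $t>0$,
$$
\Pr[\,|\lambda_2(A)-E\lambda_2(A)|\ge t\,]\le 4e^{-t^2/200}\ .
$$
This bound is also valid for $\delta_2(A)$.
\end{theorem}

For $t>24$ the right-hand side is less than $e^{-t^2/400}$. This contains
Theorem 2 of \cite{KV}, which assumes a common positive mean off the diagonal,
and Theorem 3 of \cite{KV}, which treats the random graph $G(n,p)$. That
interior eigenvalues concentrate without any assumption on the means is due
to Alon, Krivelevich and Vu \cite{AKV}. Our deduction follows Meckes
\cite{Mec}.

Section 2 compares the argument with earlier ones and records what it borrows
from them. Sections 3 and 4 contain the proofs, which do not depend on
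Section 2 or on any cited result. Two further remarks are collected in
Section 5.

Throughout, bold letters are vectors, $\bv\bx$ is the inner product, and
$\|\bv\|$ is the Euclidean length.

\section{Earlier proofs}

Krivelevich and Vu apply Talagrand's convex distance inequality to level sets
of $\lambda_1$. This gives the bound $4e^{-t^2/32}$ around a median, and they
then compare the median with the mean. The main work lies in Talagrand's
inequality, which is proved by an induction involving convex hulls,
H\"older's inequality and a calculus lemma (see \cite{Tal}, and \cite{Pol}
for a variant).

There are two routes through information theory. Marton's coupling inequality
\cite{Mar}, together with the variational formula for entropy, gives both
tails around the mean; see \cite{BLM,MR}. The entropy method of Ledoux
\cite{Led}, applied to eigenvalues by Maurer \cite{Mau}, gives the upper tail
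from the tensorization of entropy and Herbst's argument. A Gaussian lower
tail for all $t$ takes further work by that method, such as the proof of the
convex distance inequality in \cite{BLM09}.

The shortest earlier route known to us, and the closest to ours, is Maurey's
\cite[Section IV]{My}. For a convex function $f$ he forms the infimum
convolution, which in our normalization is
$Qf(\bx)=\inf_{\by}\bigl(f(\by)+\|\bx-\by\|^2/16\bigr)$, and proves that
$Ee^{Qf}\,Ee^{-f}\le1$. In dimension one he interpolates towards a minimizer
of $f$, optimizes the interpolation parameter in two ranges, and proves the
estimate $e^{u-u^2}\le2-e^{-u}$. He then inducts over the class of all convex
functions. For this one must check that convexity survives a partial infimum
convolution and, by H\"older's inequality, the operation
$\varphi\mapsto\log\int e^{\varphi}$. A second optimization compares $Qf$
with $f$ when $f$ is Lipschitz.

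The proof below follows one explicit sequence of functions, so there is no
class of functions to preserve and no use of H\"older's inequality. The
interpolation, its optimization and the exponential estimate are replaced by
the factorization of $1+w^3$. The comparison with $f$ is immediate from the
definition. The only analytic facts needed are $1+u\le e^u$ and its
consequence $e^{EZ}\le Ee^Z$ (Jensen's inequality).

Several ingredients are not new. Lemma \ref{le} is known, with a better
constant, from the transportation method \cite{Mar,BLM,MR}. When the set $S$
there is convex, our last function $f_m$ is Maurey's $Qf$ in dual form.
Inequalities of the type (\ref{up}) and (\ref{down}) appear in the work of
Samson \cite{Sam} and are dual to Marton's; see \cite{GRST}. For Gaussian
processes the analogue of (\ref{up}), with a variance penalty inside the
supremum, is due to Tsirelson and Vitale (see \cite{Vit}). Normalizing by the
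extreme value along one coordinate goes back to Talagrand, Johnson and
Schechtman \cite{JS}, and Maurey. Our contribution is the derivation: the
penalty is introduced step by step inside Azuma's argument, and the symmetric
relation (\ref{key}) handles both tails.

\section{Proof of Theorem \ref{th1}}

All the probability is in the following statement about a maximum of linear
forms. We apply it first and prove it afterwards.

\begin{lemma}\label{le}
Let $\bx=(x_1,\dots,x_m)$ have independent coordinates with values in
$[-1,1]$. Let $S\subset\mathbb{R}^m$ be a nonempty compact set of vectors of
length at most $\sigma$, where $\sigma>0$, and let
$f(\bx)=\max_{\bv\in S}\bv\bx$. Then for $t>0$,
$$
\Pr[\,|f-Ef|\ge t\,]\le 2e^{-t^2/(16\sigma^2)}\ .
$$
\end{lemma}

For a unit vector $\bu\in\mathbb{R}^n$, the expression
$\bu A\bu=\sum_i u_i^2a_{ii}+\sum_{i<j}2u_iu_ja_{ij}$ is a linear form in the
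independent entries of $A$. Its coefficient vector has squared length
$$
\sum_i u_i^4+4\sum_{i<j}u_i^2u_j^2\le 2\Bigl(\sum_i u_i^2\Bigr)^2=2\ .
$$
Now $\delta_1$, $-\delta_n$ and $\lambda_1$ are the maxima of the forms
$\bu A\bu$, $-\bu A\bu$ and $\pm\bu A\bu$, respectively. So Theorem \ref{th1}
follows from the lemma with $\sigma^2=2$.

\vskip 3mm

\noindent{\bf Proof of Lemma \ref{le}.} For $0\le k\le m$ define
$$
f_k(\bx)=\max_{\bv\in S}\,\bigl(\bv\bx-4v_1^2-\dots-4v_k^2\bigr)\ ,
$$
so that $f_0=f$ and $f_m\ge f-4\sigma^2$. For $k\ge1$ let $\mu_k(\bx)$ be the
minimum of $f_{k-1}$ as the $k$th coordinate ranges over $[-1,1]$ and the
others stay fixed. These functions are continuous on $[-1,1]^m$, and $\mu_k$
does not depend on $x_k$. Put
$$
g_k=f_{k-1}-\mu_k\ge0\,,\qquad h_k=f_k-\mu_k\ .
$$
We claim that at every point $\bx$,
\begin{equation}\label{key}
(1+g_k)(1-h_k)\ge1\ .
\end{equation}
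This is clear if $h_k\le0$. Otherwise let $\bv$ attain the maximum in
$f_k(\bx)$, and set $w=h_k+4v_k^2>0$. In the maximum defining $f_{k-1}(\bx)$,
the same $\bv$ contributes the value $\mu_k+w$. Hence $w\le g_k$. Moving
$x_k$ to its minimizing position brings this contribution down to $\mu_k$ or
less, while changing it by at most $2|v_k|$. Hence $w\le2|v_k|$. Thus
$1-h_k\ge1-w+w^2>0$, and
$$
(1+g_k)(1-h_k)\ge(1+w)(1-w+w^2)=1+w^3\ge1\ ,
$$
as claimed. Both factors in (\ref{key}) are positive. Applying $1+u\le e^u$
to one or the other gives
\begin{equation}\label{two}
e^{h_k}\le1+g_k\,,\qquad e^{-g_k}\le1-h_k\ .
\end{equation}

Now expose $x_1,\dots,x_m$ in this order. Let $E_k$ denote averaging over
$x_{k+1},\dots,x_m$, and let $M_k=E_kf_k$. Since $\mu_k$ does not depend on
$x_k$, we have $E_k\mu_k=E_{k-1}\mu_k$, and so
$M_k-M_{k-1}=E_kh_k-E_{k-1}g_k$. By Jensen's inequality and (\ref{two}),
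$$
E_{k-1}e^{E_kh_k}\le E_{k-1}e^{h_k}\le1+E_{k-1}g_k\le e^{E_{k-1}g_k}\ .
$$
This says that $E_{k-1}e^{M_k}\le e^{M_{k-1}}$. Therefore
$Ee^{M_m}\le e^{M_0}$, that is,
\begin{equation}\label{up}
Ee^{f_m}\le e^{Ef_0}\ .
\end{equation}

Next expose the variables in the opposite order. Let $E'_k$ denote averaging
over $x_1,\dots,x_k$, and let $N_k=-E'_kf_k$. As before,
$N_{k-1}-N_k=E'_kh_k-E'_{k-1}g_k$, and
$$
E'_ke^{-E'_{k-1}g_k}\le E'_ke^{-g_k}\le1-E'_kh_k\le e^{-E'_kh_k}\ .
$$
So $E'_ke^{N_{k-1}}\le e^{N_k}$, and $Ee^{N_0}\le e^{N_m}$, that is,
\begin{equation}\label{down}
Ee^{-f_0}\le e^{-Ef_m}\ .
\end{equation}

Since $f_0=f$ and $f_m\ge f-4\sigma^2$, inequalities (\ref{up}) and
(\ref{down}) give $Ee^{\pm(f-Ef)}\le e^{4\sigma^2}$. Apply this to the set
$\theta S$, where $\theta=t/(8\sigma^2)$. By Markov's inequality, for either
sign,
$$
\Pr[\,\pm(f-Ef)\ge t\,]\le e^{4\theta^2\sigma^2-\theta t}
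=e^{-t^2/(16\sigma^2)}\ . \qquad\Box
$$

\section{Proof of Theorem \ref{th2}}

As in \cite{Mec}, we write the quantity of interest as a difference of two
maxima. With $\bu,\bz$ ranging over orthonormal pairs,
\begin{equation}\label{fan}
\delta_1+\delta_2=\max\,(\bu A\bu+\bz A\bz)\,,\qquad
\delta_1-\delta_n=\max\,(\bu A\bu-\bz A\bz)\ .
\end{equation}
In both identities the left-hand side is attained by a pair of eigenvectors,
and in the second it clearly cannot be exceeded. For the first, which is a
case of Ky Fan's principle, take coordinates in an orthonormal eigenbasis.
The numbers $p_i=u_i^2+z_i^2$ lie in $[0,1]$ and have sum 2, so
$$
\bu A\bu+\bz A\bz=\sum_i p_i\delta_i\le p_1\delta_1+(2-p_1)\delta_2
\le\delta_1+\delta_2\ .
$$
Since $\delta_n\le\delta_2$, we have $\lambda_2=\max(\delta_2,-\delta_n)$.
By (\ref{fan}), $\delta_1+\lambda_2$ is then the maximum of
$\bu A\bu\pm\bz A\bz$ over orthonormal pairs and both signs.

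Each of these forms equals $\sum_i b_{ii}a_{ii}+\sum_{i<j}2b_{ij}a_{ij}$,
where $B=(b_{ij})=\bu\bu^T\pm\bz\bz^T$. Its coefficient vector has squared
length at most $2\tr B^2=4$. Let $Z$ be either $\lambda_2$ or $\delta_2$.
Then Lemma \ref{le} applies to $F=\delta_1+Z$ with $\sigma^2=4$. Together
with Theorem \ref{th1} it yields
\begin{align*}
\Pr[\,|Z-EZ|\ge t\,]
&\le\Pr[\,|F-EF|\ge3t/5\,]+\Pr[\,|\delta_1-E\delta_1|\ge2t/5\,]\\
&\le2e^{-9t^2/1600}+2e^{-t^2/200}\le4e^{-t^2/200}\ . \qquad\Box
\end{align*}

\section{Concluding remarks}

\begin{itemize}
\item One integration doubles all the exponents. Use the penalties $2v_i^2$
in place of $4v_i^2$. If $h_k\le0$, then (\ref{two}) is trivial. If $h_k>0$,
then $w=h_k+2v_k^2$ again satisfies $0<w\le\min(g_k,2|v_k|)$. Integrating
$1-u\le e^{-u}\le1/(1+u)$ over $[0,w]$ shows that
$$
h_k\le w-w^2/2\le1-e^{-w}\le\log(1+w)\ ,
$$
and (\ref{two}) follows because $w\le g_k$. The bound in Theorem \ref{th1}
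becomes $2e^{-t^2/16}$, the same as the one given by Marton's inequality.

\item Linearity served only to bound the effect of one coordinate. The forms
$\bv\bx$ may be replaced by functions $F_\alpha(\bx)$ that change by at most
$\alpha_k$ when $x_k$ is altered. By the previous remark, (\ref{up}) and
(\ref{down}) then hold with the penalties $\alpha_k^2/2$.

This recovers Talagrand's inequality itself, by combining the two tails in
the manner of \cite{BLM,MR}. For a nonempty subset $\CA$ of a finite product
space and a vector $\alpha\ge0$, let
$$
d_\alpha(\bx)=\min_{\by\in\CA}\sum_{i:\,x_i\ne y_i}\alpha_i\,,\qquad
d=\max_{\|\alpha\|=1}d_\alpha\le\sqrt m\ .
$$
Let $\alpha\ge0$ range over $\|\alpha\|\le\sqrt m$. For $F_\alpha=d_\alpha$
we have $f_0=0$ on $\CA$ and $f_m=d^2/2$, so (\ref{down}) gives
$\Pr[\CA]\le e^{-E[d^2]/2}$. For $F_\alpha=d_\alpha-\|\alpha\|^2/2$ we have
$f_0=d^2/2$ and $f_m=d^2/4$, so (\ref{up}) gives
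$Ee^{d^2/4}\le e^{E[d^2]/2}$. The product of the two bounds is
$\Pr[\CA]\,Ee^{d^2/4}\le1$, which is the inequality of \cite{Tal} with its
original constant.
\end{itemize}

\end{document}
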